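# A Short Analysis of Budgeted Bidding in Repeated First-Price Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang, Yang, Deng and Kong (2023) gave dual-based algorithms for a budget-constrained bidder in repeated first-price auctions. They proved $\widetilde O(\sqrt T)$ regret under full information feedback and, for values with a density bounded above and below, under one-sided information feedback.

We give a much shorter proof of both theorems, for the same algorithms and under the same assumptions. One elementary lemma handles the budget in both feedback models. The proof needs no strong duality, no optimal comparison strategy and no self-normalized martingale inequality. It also saves a factor $\sqrt{\ln T}$ in each bound, so the full-information algorithm attains the optimal rate $O(\sqrt T)$.

## 1. Introduction

Online display advertising has largely moved from second-price to first-price auctions (Despotakis et al., 2021). An advertiser in this market has two things to learn: how far to bid below her value, and how fast to spend her budget. The first task is harder when only the winning bid is announced, because winning then hides the competing bid.

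Wang et al. (2023) showed that both tasks can be accomplished with regret $\widetilde O(\sqrt T)$. Their algorithms divide the current value by $1+\lambda_t$, where $\lambda_t$ is a dual variable, and bid for this shaded value as if there were no budget. The algorithms are natural, but the analysis takes a long appendix. In this paper we ask how little is needed to prove the two guarantees.

**Our Results.** With full information feedback, we prove regret $O(\sqrt T)$ (Theorem 3.2), where the original bound is $O(\sqrt{T\ln T})$. With one-sided feedback, $M$ grid values and $K$ grid bids, we prove regret
$$O\Big(\sqrt{T\ln T\,\ln(KT^2)}+T/M+T/K\Big)$$
(Theorem 3.7), where the original leading term is $\sqrt{T\ln(KT^2)}\,\ln T$.

The dual update and the elimination rule belong to the algorithms, so any proof must discuss them. The rest of the argument shrinks in three ways.

1. The original proof constructs an optimal randomized strategy by strong duality, and compares each algorithm with it through a separate high-probability analysis. We compare with the dual objective at the current multiplier. One lemma, proved in expectation, then covers both algorithms. A second moment replaces the Azuma bound on the stopping time.
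2. The original confidence bounds use the self-normalized inequalities of Bercu & Touati (2008) and de la Peña et al. (2004). We use that the samples retained for a fixed bid are i.i.d., so Hoeffding's inequality suffices. We also analyze a run in which bad estimates are overwritten by the truth. Failure probabilities then appear only in the last step.
3. The original bound on the sample counts $N_t$ estimates $\mathbb E[1/N_t]$, which leads to a divergent integral, a truncation and an integration by parts. We take the square root before averaging over the current value. What remains is $\int_0^1v^{-1/2}\,dv=2$.

As a by-product, Section 4 removes the lower bound on the density at the price of one logarithm. The two main proofs do not use that section.

### 1.1. Related Work

The closest work is Wang et al. (2023). The model, the algorithms and value shading are theirs. So are the bound on the multiplier in this setting and the comparison of sample counts with a binomial variable. We reprove everything we use from their paper.

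For pacing, Balseiro & Gur (2019) analyzed dual descent in second-price auctions, and Balseiro et al. (2022) treated general online allocation. Applying weak duality at the current multiplier is an idea of the latter paper. Our Lemma 3.1 adapts their argument to inexact bids and estimated costs.

For first-price auctions without budgets, Han et al. (2020) introduced the rule of playing the smallest surviving bid, and showed how to exploit the monotonicity of the optimal bid. Lemma 3.3 follows their reasoning. Indexing confidence bounds by the number of samples, as in Lemma 3.4, is standard for bandits (e.g., Auer et al., 2002). Overwriting bad estimates is a routine coupling, for which we claim no novelty.

Among later works, Wang & Jiang (2026) study a full-information variant driven by realized payments, with regret $O(\sqrt{T\ln T})$ for i.i.d. values. Fu et al. (2026) treat contextual competing bids under one-sided feedback, using a phased algorithm and keeping both density bounds. We know of no later analysis of the two original algorithms.

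## 2. Model and Benchmark

A bidder takes part in $T\ge2$ auctions. In round $t$ she sees a value $v_t\in[0,\bar v]$ and submits a bid $b_t\ge0$. She wins if $b_t\ge d_t$, where $d_t\ge0$ is the maximum competing bid. Her reward and cost are
$$r_t=\mathbf 1\{b_t\ge d_t\}(v_t-b_t),\qquad c_t=\mathbf 1\{b_t\ge d_t\}\,b_t .$$
All the variables $v_t\sim F$ and $d_t\sim G$ are independent, and the distribution functions $F$ and $G$ are unknown. The budget is $B=\rho T$ with $0<\rho\le\bar v$. We assume $B\ge\bar v$, which makes the algorithms below budget feasible.

We set $\bar v=1$. This loses nothing: dividing all monetary amounts by $\bar v$ and multiplying the step size by $\bar v$ leaves the algorithms unchanged.

**Information structure.** Under *full information feedback*, $d_t$ is revealed after every round. Under *one-sided information feedback*, the bidder learns whether she won, and sees $d_t$ only if she lost.

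**Bidding strategy and regret.** A strategy $\pi$ chooses $b_t$, possibly at random, from $v_t$ and the past. It is budget feasible if $\sum_tc_t\le B$ always holds. Let $R(\pi)=\mathbb E\sum_tr_t$, and let $\mathrm{OPT}$ be the supremum of $R$ over budget feasible strategies, including those that know $F$ and $G$. The regret is $\mathrm{Reg}(\pi)=\mathrm{OPT}-R(\pi)$.

We write
$$r(v,b)=(v-b)G(b),\qquad c(b)=bG(b),\qquad V(v)=\sup_{b\ge0}r(v,b).$$
Since $d_t$ is independent of $v_t$, $b_t$ and the past, $r_t$ and $c_t$ have conditional means $r(v_t,b_t)$ and $c(b_t)$. For every $\lambda\ge0$,
$$r(v,b)-\lambda c(b)=(1+\lambda)\,r\Big(\frac{v}{1+\lambda},\,b\Big).\tag{1}$$

## 3. Bidding Algorithms and Analysis

We treat full information feedback first, and isolate there the lemma that deals with the budget. We then apply the same lemma to one-sided feedback. Complete proofs are in the appendix.

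### 3.1. Full Information Feedback

Both algorithms of Wang et al. (2023) have the following form, which we call a *pacing strategy*. Fix a step size $0<\epsilon\le1/\rho$, bid $b_1=0$ and set $\lambda_2=0$. In each round $t\ge2$, form the shaded value
$$u_t=\frac{v_t}{1+\lambda_t}.$$
Choose a bid $b_t$ and a cost estimate $\widetilde c_t$ as functions of $v_t$ and the past, and update
$$\lambda_{t+1}=\max\{0,\ \lambda_t+\epsilon(\widetilde c_t-\rho)\}.\tag{2}$$
Stop as soon as the remaining budget is below $1$.

For the analysis we let the process run through round $T$ regardless of the budget. The strategy collects only the rewards up to $\tau\le T$, the last round it actually plays. Define the error of round $t$ and a constant $\Gamma$ by
$$e_t=\big[V(u_t)-r(u_t,b_t)\big]+\big|\widetilde c_t-c(b_t)\big|,\qquad \Gamma=\frac{\epsilon T}{2}+\frac1{\epsilon\rho^2}+\frac{2\sqrt T}{\rho}.$$
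Both terms of $e_t$ are nonnegative, and $\Gamma=O(\sqrt T)$ when $\epsilon=\Theta(T^{-1/2})$.

**Lemma 3.1.** *Suppose a pacing strategy, which may depend on $G$, always satisfies $0\le\widetilde c_t\le b_t\le u_t$. Then $1+\lambda_t\le1/\rho$ for $2\le t\le T+1$, and*
$$\mathrm{Reg}(\pi)\le\Gamma+\frac2\rho\sum_{t=2}^T\mathbb E[e_t].$$

It therefore remains only to bound the errors $e_t$, which measure how well the strategy bids for $u_t$ without a budget.

> **Algorithm 1** (Wang et al., 2023). This is the pacing strategy that does the following in round $t\ge2$.
> 1. Let $\widetilde G_t$ be the empirical distribution function of $d_1,\dots,d_{t-1}$.
> 2. Let $b_t$ be the smallest maximizer of $(v_t-(1+\lambda_t)b)\,\widetilde G_t(b)$ over $b\ge0$.
> 3. Set $\widetilde c_t=b_t\widetilde G_t(b_t)$.

**Theorem 3.2.** *Under full information feedback, for all $F$ and $G$, Algorithm 1 satisfies $\mathrm{Reg}(\pi)\le\Gamma+16\sqrt T/\rho$. In particular, its regret is $O(\sqrt T)$ for $\epsilon=\Theta(T^{-1/2})$.*

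**Lower bound.** Han et al. (2020) proved that the worst-case regret is $\Omega(\sqrt T)$ even without a budget. The dependence on $T$ in Theorem 3.2 is thus optimal.

### 3.2. One-sided Information Feedback

Let $v^m=(m-1)/M$ for $1\le m\le M$, and let $\mathcal B=\{0,1/K,\dots,(K-1)/K\}$. A round with $b_s\le b$ reveals whether $d_s\le b$. The bidder can therefore compute, for $b\in\mathcal B$,
$$n_t(b)=\#\{s<t:b_s\le b\},\qquad \widetilde G_t(b)=\frac{\#\{s<t:b_s\le b,\ d_s\le b\}}{n_t(b)}.$$
Here $n_t(b)\ge1$ because $b_1=0$. For a parameter $\delta\in(0,1)$, put
$$\widetilde r_t(v,b)=(v-b)\widetilde G_t(b),\qquad W=\sqrt{4\ln T\,\ln(KT/\delta)}.$$

> **Algorithm 2** (Wang et al., 2023). This is the pacing strategy that starts with active sets $\mathcal B_1^m=\mathcal B$ and does the following in round $t\ge2$.
> 1. For $m=1,\dots,M$ in turn:
>    - (a) set $\mathcal A_t^m=\{b\in\mathcal B_{t-1}^m:\ b\ge\min\mathcal B_t^j\text{ for all }j<m\}$;
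>    - (b) set $N_t^m=\min_{b\in\mathcal A_t^m}n_t(b)$ and $w_t^m=W/\sqrt{N_t^m}$;
>    - (c) set $\mathcal B_t^m=\{b\in\mathcal A_t^m:\ \widetilde r_t(v^m,b)\ge\max_{b'\in\mathcal A_t^m}\widetilde r_t(v^m,b')-2w_t^m\}$.
> 2. Let $m(t)$ be the largest index with $v^{m(t)}\le u_t$.
> 3. Bid $b_t=\min\mathcal B_t^{m(t)}$ and set $\widetilde c_t=b_t\widetilde G_t(b_t)$.

The original description leaves open what happens if an active set becomes empty. Any budget feasible continuation with bids in $[0,1]$ will do. We abbreviate $N_t=N_t^{m(t)}$.

We analyze a *corrected run* of Algorithm 2. In this run, whenever an estimate violates
$$|\widetilde G_t(b)-G(b)|\le W/\sqrt{n_t(b)},\tag{3}$$
it is replaced by $G(b)$ before it is used. The corrected run depends on $G$, as Lemma 3.1 allows, and it satisfies (3) on every sample path.

**Lemma 3.3.** *In the corrected run, no active set is ever empty. Moreover, for all $t\ge2$, we have $0\le\widetilde c_t\le b_t\le u_t$ and*
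$$e_t\le\frac{5W}{\sqrt{N_t}}+\frac1M+\frac1K.$$

**Lemma 3.4.** *With probability at least $1-1/T$, the corrected run makes no correction.*

The value distribution matters only for the counts $N_t$. We use the assumption of Wang et al. (2023).

**Assumption 3.5.** $F$ has a density $f$ with $0<\underline f\le f(v)\le\overline f<\infty$ on $[0,1]$.

**Lemma 3.6.** *Under Assumption 3.5, let $\kappa=2\overline f/\sqrt{\underline f\rho}$. The corrected run satisfies $\mathbb E[N_t^{-1/2}]\le\kappa/\sqrt{t-1}$ for all $t\ge2$.*

The reason is that shading divides a value by at most $1/\rho$. Every earlier round with $v_s\le\rho v_t$ therefore supplies a usable sample, however the multiplier has moved.

**Theorem 3.7.** *Under one-sided information feedback and Assumption 3.5, Algorithm 2 satisfies*
$$\mathrm{Reg}(\pi)\le\Gamma+2+\frac2\rho\Big(10\kappa W\sqrt T+\frac TM+\frac TK\Big).$$
*In particular, for $\epsilon=\Theta(T^{-1/2})$ and $\delta=\Theta(1/T)$, there are constants $C_1,C_2,C_3$, independent of $T,M,K$ and $G$, such that*
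$$\mathrm{Reg}(\pi)\le C_1\sqrt{T\ln T\,\ln(KT^2)}+C_2\frac TM+C_3\frac TK .$$

These are the parameter choices of the original theorem. Taking $K=M=\lceil\sqrt T\rceil$ gives regret $O(\sqrt T\ln T)$.

## 4. Beyond Assumption 3.5

Wang et al. (2023) observed in experiments that Algorithm 2 also works for values uniform on $[0.25,1]$. They conjectured that the $\widetilde O(\sqrt T)$ bound on the counts extends beyond Assumption 3.5. It does, for every bounded density.

**Proposition 4.1.** *If $F$ has a density bounded above by $\overline f$, then the corrected run satisfies*
$$\sum_{t=2}^T\mathbb E[N_t^{-1/2}]\le\sqrt T+(1+\ln T)\sqrt{\overline fT/(2\rho)}.$$
*Consequently, with the parameters above and $K=M=\lceil\sqrt T\rceil$, Algorithm 2 has regret $O(\sqrt T\ln^2T)$.*

## 5. Conclusion

Both regret theorems of Wang et al. (2023) follow from one pacing lemma and a bound on the error of each round. With full feedback, that bound is the Dvoretzky–Kiefer–Wolfowitz inequality. With one-sided feedback, it comes from Hoeffding's inequality, the monotonicity of the best bid and a binomial count. We leave open whether Algorithm 2 has regret $\widetilde O(\sqrt T)$ for arbitrary value distributions.

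## A. Missing Proofs in Section 3.1

Sums over $t$ run from $2$ to $T$ unless other limits are shown.

### A.1. Proof of Lemma 3.1

*The multiplier.* Suppose $x=1+\lambda_t\le1/\rho$, as holds for $t=2$. Since $\widetilde c_t\le u_t\le1/x$ and $\epsilon\rho/x\le1$,
$$x+\epsilon(\widetilde c_t-\rho)\le x+\frac{\epsilon\rho}{x}\Big(\frac1\rho-x\Big)\le\frac1\rho .$$
Hence $1+\lambda_{t+1}\le1/\rho$, and the first claim follows by induction.

*The reward.* Fix $\lambda\ge0$. A budget feasible strategy earns at most $\mathbb E\sum_{t=1}^T(r_t-\lambda c_t)+\lambda\rho T$. By (1),
$$\frac{\mathrm{OPT}}T\le\lambda\rho+(1+\lambda)\,\mathbb E_{v\sim F}\,V\Big(\frac v{1+\lambda}\Big).$$
Since $\lambda_t$ is independent of $v_t$, we may take $\lambda=\lambda_t$ and average. Using (1) again and $1+\lambda_t\le1/\rho$, we get
$$\frac{\mathrm{OPT}}T\le\mathbb E\big[\lambda_t\rho+(1+\lambda_t)V(u_t)\big]\le\mathbb E\Big[r_t+\lambda_t(\rho-\widetilde c_t)+\frac{e_t}\rho\Big].\tag{4}$$
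Squaring (2) gives $\lambda_{t+1}^2\le\lambda_t^2-2\epsilon\lambda_t(\rho-\widetilde c_t)+\epsilon^2$. This telescopes to $\sum_t\lambda_t(\rho-\widetilde c_t)\le\epsilon T/2$.

Now sum (4) over $t$. Rewards are at most $1$, so $\mathrm{OPT}/T\le1$, and stopping at $\tau$ forfeits at most $T-\tau$. Also $r_1\ge0$. Therefore
$$\mathrm{Reg}(\pi)\le\mathbb E[T-\tau+1]+\frac{\epsilon T}2+\frac1\rho\sum_t\mathbb E[e_t].\tag{5}$$

*The stopping time.* Let $X_t=\sum_{s=2}^t(c_s-c(b_s))$. By (2), $\sum_{t=2}^\tau(\widetilde c_t-\rho)\le\lambda_{\tau+1}/\epsilon\le1/(\epsilon\rho)$. If $\tau<T$, then $\sum_{t=2}^\tau c_t>\rho T-1$, and so
$$\rho(T-\tau+1)\le1+\sum_{t=2}^\tau(c_t-\rho)\le1+\frac1{\epsilon\rho}+\sum_te_t+|X_\tau| .$$
The outer inequality also holds when $\tau=T$, because $\rho\le1$. The martingale $X$ has increments in $[-1,1]$ and $\tau\le T$ is a stopping time, so $\mathbb E|X_\tau|\le(\mathbb EX_\tau^2)^{1/2}\le\sqrt T$. Substituting into (5) and using $1\le\sqrt T$ completes the proof. ∎

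### A.2. Proof of Theorem 3.2

The bid $b_t$ is the smallest maximizer of $(u_t-b)\widetilde G_t(b)$. This function is nonnegative at $0$ and nonpositive beyond $u_t$, so $0\le\widetilde c_t\le b_t\le u_t$.

Let $\eta_t=\sup_b|\widetilde G_t(b)-G(b)|$. On $[0,u_t]$, the maximized function is within $\eta_t$ of $r(u_t,\cdot)$. Thus $V(u_t)-r(u_t,b_t)\le2\eta_t$ and $e_t\le3\eta_t$.

The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) states that $\Pr(\eta_t>x)\le2e^{-2(t-1)x^2}$ for all $x>0$. Integrating gives $\mathbb E\eta_t\le\sqrt{\pi/(2(t-1))}$. Hence $\sum_t\mathbb E[e_t]\le3\sqrt{2\pi T}\le8\sqrt T$, and Lemma 3.1 applies. ∎

## B. Missing Proofs in Section 3.2

### B.1. Proof of Lemma 3.3

Let $a^m$ be the smallest maximizer of $r(v^m,\cdot)$ on $\mathcal B$. Comparison with the bid $0$ shows that $r(v^m,a^m)\ge0$ and $a^m\le v^m$. Moreover, $a^j\le a^m$ for $j<m$, because every grid bid $b<a^j$ satisfies
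$$r(v^m,b)-r(v^m,a^j)=\big[r(v^j,b)-r(v^j,a^j)\big]+(v^m-v^j)\big(G(b)-G(a^j)\big)<0 .$$

We show that $a^m\in\mathcal B_t^m$, by induction on $t$ and, within a round, on $m$. The bid $a^m$ survives step (a), since $\min\mathcal B_t^j\le a^j\le a^m$ for $j<m$. By (3), $\widetilde r_t(v^m,\cdot)$ is within $w_t^m$ of $r(v^m,\cdot)$ on $\mathcal A_t^m$. So $a^m$ also survives step (c), and every survivor is within $4w_t^m$ of $a^m$ in true reward.

Taking $m=m(t)$, we obtain $0\le\widetilde c_t\le b_t\le a^m\le u_t$ and
$$r(u_t,b_t)\ge r(v^m,b_t)\ge r(v^m,a^m)-4w_t^m,\qquad|\widetilde c_t-c(b_t)|\le w_t^m .$$

It remains to account for rounding. If $b>\min\{v^m,1-1/K\}$, then $r(v^m,b)\le1/K$. Otherwise, rounding $b$ up to the grid lowers $r(v^m,b)$ by at most $1/K$. Since $u_t-v^m\le1/M$, it follows that $V(u_t)\le r(v^m,a^m)+1/K+1/M$. Together with the last display, this is the bound on $e_t$. ∎

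### B.2. Proof of Lemma 3.4

We use two classical facts.

- *Optional skipping* (Doob, 1936). Suppose infinitely many terms are selected from an i.i.d. sequence, and each decision to select a term depends only on earlier terms and on independent randomness. Then the selected terms are i.i.d. with the same law.
- *Hoeffding's inequality* (1963). The average of $n$ i.i.d. variables in $[0,1]$ differs from its mean by more than $x/\sqrt n$ with probability at most $2e^{-2x^2}$.

Extend the corrected run beyond round $T$ with zero bids. Fix $b\in\mathcal B$ and select $d_s$ whenever $b_s\le b$. The bid $b_s$ depends only on the values and on $d_1,\dots,d_{s-1}$, so the selected terms are i.i.d. with law $G$.

Before any replacement, $\widetilde G_t(b)$ is the fraction of the first $n_t(b)$ selected terms that are at most $b$. A union bound over the $K$ bids and the at most $T$ sample sizes bounds the probability of a correction by $2KTe^{-2W^2}$. Since $2W^2\ge4\ln(KT)$ for $T\ge2$, this is at most $2(KT)^{-3}\le1/T$. ∎

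### B.3. Proof of Lemma 3.6

Suppose $2\le s<t$ and $u_s\le u_t$, so that $m(s)\le m(t)$. Every bid in $\mathcal A_t^{m(t)}$ belongs to $\mathcal B_s^{m(t)}$. It is therefore at least $\min\mathcal B_s^{m(s)}=b_s$, trivially if $m(s)=m(t)$ and by step (a) otherwise. Counting also the first round,
$$N_t\ge1+\#\{2\le s<t:\ u_s\le u_t\}.\tag{6}$$

By Lemmas 3.1 and 3.3, $u_t\ge\rho v_t$, and clearly $u_s\le v_s$. Thus $N_t\ge1+Z$, where $Z=\#\{2\le s<t:v_s\le\rho v_t\}$. Given $v_t>0$, the variable $Z$ is binomial with parameters $t-2$ and $p=F(\rho v_t)\ge\underline f\rho v_t$. Hence
$$\mathbb E\Big[\frac1{1+Z}\,\Big|\,v_t\Big]=\int_0^1(1-p+px)^{t-2}\,dx\le\frac1{(t-1)\,\underline f\rho v_t}.$$
Apply Jensen's inequality conditionally on $v_t$, and only then integrate over $v_t$:
$$\mathbb E[N_t^{-1/2}]\le\int_0^1\frac{\overline f\,dv}{\sqrt{(t-1)\,\underline f\rho v}}=\frac\kappa{\sqrt{t-1}}.\qquad∎$$

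### B.4. Proof of Theorem 3.7

By Lemmas 3.3 and 3.6, the corrected run satisfies
$$\sum_t\mathbb E[e_t]\le10\kappa W\sqrt T+T/M+T/K,$$
so Lemma 3.1 bounds its regret. If no correction occurs, Algorithm 2 makes the same bids and stops in the same round. By Lemma 3.4, this fails with probability at most $1/T$. Both total rewards lie in $[-T,T]$, so the two regrets differ by at most $2$. ∎

## C. Missing Proofs in Section 4

### C.1. Proof of Proposition 4.1

Given the rounds before $t$, the shaded value $u_t$ has density at most $C=\overline f/\rho$. Fix $n\ge1$. List $u_2,\dots,u_{t-1}$ together with $n$ copies of $1$, and let $q_t$ be the $n$-th smallest entry. Inserting $u_t$ lowers the sum of the $n$ smallest entries by $(q_t-u_t)^+$. That sum starts at $n$ and stays nonnegative, so $\sum_t(q_t-u_t)^+\le n$.

Let $p_t=\Pr(u_t\le q_t\mid\text{past})$. The density bound gives
$$\mathbb E\big[(q_t-u_t)^+\mid\text{past}\big]\ge\int_0^\infty(p_t-Cx)^+\,dx=\frac{p_t^2}{2C},$$
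and hence $\sum_t\mathbb E[p_t^2]\le2Cn$. Inequality (6) uses no assumption on $F$, and it shows that $N_t\le n$ implies $u_t\le q_t$. By Cauchy–Schwarz,
$$\sum_t\Pr(N_t\le n)\le\sum_t\mathbb E[p_t]\le\sqrt{2CnT}.$$

Finally, since $1\le N_t\le T$,
$$N_t^{-1/2}\le T^{-1/2}+\frac12\sum_{n=1}^{T-1}n^{-3/2}\,\mathbf 1\{N_t\le n\}.$$
Taking expectations and summing over $t$ gives the first claim. The regret bound follows as in Appendix B.4. ∎
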